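\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\xn}{X^{[n]}}
\newcommand{\wn}{W^{[n]}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ann}{\mathfrak a}
\newcommand{\sn}{\mathfrak S_n}
\newcommand{\DD}{\mathcal D}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator{\Aut}{Aut}

\title[Universal formulae for almost-complex Hilbert schemes]
{Universal formulae for punctual Hilbert schemes of almost-complex fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short common proof of Grivaux's theorems on the cohomology ring and
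the cobordism class of Voisin's Hilbert schemes $\xn$. It rests on an elementary
fact: every characteristic class of families of complex surfaces with marked
points is a polynomial in diagonal classes and Chern classes. No symplectic form
is needed. Thus the universal description of $H^*(\xn,\Q)$ holds for every
compact almost-complex fourfold $X$, and so does Ruan's crepant resolution
conjecture when $c_1(X)$ is torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topology of the Hilbert schemes of points of a smooth projective surface $X$
remembers little about $X$. By work of Nakajima \cite{Na}, Lehn \cite{Le} and
Li--Qin--Wang \cite{LQW}, their rational cohomology rings are determined by
$H^*(X,\Q)$ and $c_1(X)$. By Ellingsrud--G\"ottsche--Lehn \cite{EGL}, their
cobordism classes are determined by that of $X$. Voisin \cite{Vo} defined $\xn$
for every compact almost-complex fourfold, and Grivaux \cite{Gr2}, building on
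\cite{Gr1}, extended both results to these manifolds, the first one under the
assumption that $X$ is symplectic. We derive the three main theorems of
\cite{Gr2} from a single statement about characteristic classes, and the
symplectic assumption disappears on the way. The first theorem concerns the cup
product.

\begin{theorem}\label{A}
Let $(X,J)$ be a compact almost-complex fourfold. For every $n$, the ring
$H^*(\xn,\Q)$ is obtained from the ring $H^*(X,\Q)$ and the class $c_1(X)$ by
formulae which do not depend on $X$.
\end{theorem}

As in \cite{LQW} and \cite{Gr2}, the ring $H^*(X,\Q)$ comes with its linear form
$\int_X$. The formulae are written out in Theorem~\ref{ring}. The proof in
\cite{Gr2} follows the projective one. It needs the Heisenberg relations of
\cite{Gr1}, Lehn's formula for the boundary operator, virtual tautological Chern
characters and the operator calculus of \cite{LQW}. The symplectic form enters
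through Donaldson's theorem \cite{Do}, which supplies the curves used in Lehn's
argument. None of these tools is used below, and the projective case is reproved
rather than assumed.

When $c_1(X)=0$, the coefficients in our formulae can be read off from one $K3$
surface. The theorem of Lehn and Sorger \cite{LS} then gives Ruan's conjecture.

\begin{theorem}\label{B}
If moreover $c_1(X)=0$ in $H^2(X,\Q)$, then for every $n$ the ring $H^*(\xn,\C)$
is isomorphic to the Chen--Ruan ring $H^*_{\CR}(S^nX,\C)$.
\end{theorem}

The last theorem is proved in \cite{Gr2} by developing a theory of relatively
coherent sheaves in which the recursion of \cite{EGL} can be run. Here it takes
a few lines.

\begin{theorem}\label{C}
For a compact almost-complex fourfold $X$, the complex cobordism class of $X$
determines that of $\xn$.
\end{theorem}

The idea is the following. Voisin's $\xn$ lies in the relative Hilbert scheme of
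a family of open complex surfaces. The classes which encode its products and its
Chern numbers make sense for any such family with marked points, and they only
depend on a neighbourhood of these points. We classify all classes with this
property in Theorem~\ref{key}. The proof attaches a linear family to a given one
by a mapping cylinder and applies the Thom isomorphism. Apart from Voisin's
construction, Theorems~\ref{A} and~\ref{C} use only the three classical facts on
Hilbert schemes listed in Section~\ref{corr}.

Several ideas are borrowed. Computing on the relative Hilbert scheme and then
restricting to $\xn$ is Grivaux's device \cite{Gr1,Gr2}. The correspondences of
Section~\ref{corr} and their relations are due to de Cataldo and Migliorini
\cite{dCM}. J.~Li \cite{Li}, Rennemo \cite{Re} and Li--Qin \cite{LQ} deduce
universality from locality, by sums over set partitions, for projective
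varieties. Nesterov \cite{Ne} reduces tautological integrals to affine space by
wall-crossing, and Costello--Grojnowski \cite{CG} give another description of the
ring in the algebraic case. Gluing local models along strata comes from the
theory of multisingularities \cite{RS,Ka}, and our use of Euler classes is that
of Atiyah and Bott \cite{AB}. Theorem~\ref{key} has the same shape as Kazarian's
formula \cite{Ka} and as Looijenga's description of the stable cohomology of
powers of the universal curve \cite{Lo}.

\section{Hilbert schemes of families of surfaces}

Cohomology has rational coefficients unless otherwise stated,
$H^*_Z(M)=H^*(M,M\setminus Z)$, and pull-backs by projections are left out of the
notation. All base spaces are Euclidean neighbourhood retracts (ENRs). Finite
polyhedra such as $S^nX$, manifolds, and open subsets of ENRs are examples.

\subsection{Families and Voisin's construction}\label{voisin}

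\begin{definition}
A \emph{family} over $B$ is a second countable Hausdorff space $W$ with a map to
$B$ and an atlas of charts over $B$, with values in open subsets of
$B\times\C^2$, whose transition maps are continuous and holomorphic on each
fibre.
\end{definition}

We write $W^k$, $S^nW$ and $\wn$ for the fibrewise power, symmetric power and
Hilbert scheme (Douady space), and $\pi\colon\wn\to S^nW$ for the Hilbert--Chow
map, which is proper. A finite subset of a fibre lies in a chart $V\times\Omega$,
with $\Omega\subset\C^2$ open and possibly disconnected, and $\wn$ is glued from
the spaces $V\times\Omega^{[n]}$. The gluing maps are continuous, since the image
of a subscheme $\xi$ under an embedding $\varphi$ is given by the kernel of
$f\mapsto(f\circ\varphi)|_\xi$ on polynomials of degree at most $n$. By Cauchy's
formula their fibrewise derivatives are continuous too, so there are relative
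tangent bundles $T^{\rel}W$ and $T^{\rel}\wn$.

Let $(X,J)$ be a compact almost-complex fourfold and let $B=S^nX$. Voisin
\cite{Vo} chooses an open neighbourhood $W\subset B\times X$ of the set of pairs
$(x,p)$ with $p$ in the support of $x$, and integrable complex structures
$J^{\rel}$ on the fibres $W_x$, close to $J$ and varying smoothly with $x$. This
makes $W$ a family. Its fibres are oriented like $X$, and $1-JJ^{\rel}$ is a
complex isomorphism from $T^{\rel}W$ to the pull-back of $TX$. Each $x\in B$ is a
cycle on $W_x$, whence a section $\sigma\colon B\to S^nW$. By definition,
\[
\xn=\pi^{-1}\bigl(\sigma(B)\bigr)\subset\wn .
\]
This is a closed topological manifold of dimension $4n$ \cite{Vo,Gr1}. For the
structures $J^{\rel}$ used in \cite{Vo} it is smooth and stably almost-complex.
By construction, the stable structure has the $K$-theory class of
$T^{\rel}\wn|_{\xn}$ and gives the locus of $n$ distinct points the orientation
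coming from $X$. If $J$ is integrable, the constant family gives the usual
Hilbert scheme.

\subsection{Incidence correspondences}\label{corr}

We use the following facts about a complex surface $S$.
\begin{enumerate}
\item[(H1)] $S^{[n]}$ is smooth of dimension $2n$ \cite{Fo}.
\item[(H2)] The subschemes of length $n$ supported at a given point form an
irreducible projective variety of dimension $n-1$ \cite{Br}.
\item[(H3)] The intersection number of this variety with the locus of all
subschemes supported at a single point is $(-1)^{n-1}n$ \cite{ES}.
\end{enumerate}
We also use two standard topological constructions.
\begin{enumerate}
\item[(T1)] Let $M\to B$ be a topological submersion with oriented fibres of real
dimension $2d$. If $Z\subset M$ is closed, proper over $B$, and lies over a
closed set $D$, there is an integration map
$\int_{M/B}\colon H^*_Z(M)\to H^{*-2d}_D(B)$. It commutes with base change,
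satisfies the projection and Fubini formulae, and does not change if $M$ is
replaced by an open neighbourhood of $Z$ \cite[Chapter~III]{KS}.
\item[(T2)] Suppose that the fibres of $M$ are complex manifolds, and that in
fibrewise holomorphic charts a closed subset $Z$ has the form $V\times Z_0$, with
$Z_0$ analytic of codimension at least $c$. Then a class in $H^{2c}_Z(M)$ is
determined by the germs of its restrictions to the fibres. In particular there is
a unique class $[Z]$ which restricts on each fibre to the sum of the components
of codimension $c$.
\end{enumerate}
To see (T2), note that by the K\"unneth formula the local cohomology sheaves
$\mathcal H^i_Z$ have the same stalks as on the fibres. They vanish for $i<2c$,
so $H^{2c}_Z(M)$ is the space of sections of $\mathcal H^{2c}_Z$.

Let $\lambda$ be a partition of $n$ with $\ell=\ell(\lambda)$ parts, and let
$\Aut\lambda$ be the group of permutations of the indices which preserve the
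parts. Put
\[
m_\lambda=(-1)^{n-\ell}\lambda_1\cdots\lambda_\ell,\qquad
\kappa_\lambda=|\Aut\lambda|\,m_\lambda .
\]
For a family $W$, write $W^\lambda=W^\ell$ and let
$\iota_\lambda\colon W^\lambda\to S^nW$ be the finite map
$(w_i)\mapsto\sum\lambda_iw_i$. By (H2), the subset
$Z_\lambda=W^\lambda\times_{S^nW}\wn$ of $W^\lambda\times_B\wn$ has fibrewise
dimension and codimension $n+\ell$. Let $z_\lambda=[Z_\lambda]$. For every open
set $U\subset S^nW$, multiplying by $z_\lambda$ and integrating along one factor
gives maps
\[
\qq_\lambda\colon H^*(\iota_\lambda^{-1}U)\to H^*(\pi^{-1}U),\qquad
\ann_\lambda\colon H^*(\pi^{-1}U)\to H^*(\iota_\lambda^{-1}U).
\]
They have degrees $2(n-\ell)$ and $-2(n-\ell)$, are invariant under
$\Aut\lambda$, and commute with restriction to smaller open sets. For a
projective surface, $\qq_\lambda(\alpha_1\otimes\dots\otimes\alpha_\ell)$ is
Nakajima's class
$\qq_{\lambda_1}(\alpha_1)\cdots\qq_{\lambda_\ell}(\alpha_\ell)\,1$. The next
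result is the relative form of the decomposition in \cite{dCM}.

\begin{proposition}\label{dec}
We have $\ann_\mu\qq_\lambda=0$ for $\lambda\ne\mu$, and
\[
\ann_\lambda\qq_\lambda=m_\lambda\sum_{g\in\Aut\lambda}g^*,\qquad
\sum_\lambda\kappa_\lambda^{-1}\qq_\lambda\ann_\lambda=\mathrm{id}.
\]
\end{proposition}

\begin{proof}
We prove these identities for the composed correspondences. These are classes of
degree $2\ell(\lambda)+2\ell(\mu)$ on $W^\lambda\times_BW^\mu$ and of degree $4n$
on $\wn\times_B\wn$, with supports in the fibre products over $S^nW$.

Suppose first that $B$ is a point and $W=\C^2$. If $\lambda\neq\mu$, the space
$W^\lambda\times_{S^nW}W^\mu$ has dimension less than $\ell(\lambda)+\ell(\mu)$,
so $\ann_\mu\qq_\lambda=0$. If $\lambda=\mu$, it has dimension $2\ell(\lambda)$,
and its components of that dimension are the graphs of the elements of
$\Aut\lambda$. The coefficient of a graph can be computed where the points are
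distinct. There $Z_\lambda$ is locally the product of the $Z_{(\lambda_i)}$, and
(H3) gives $m_\lambda$.

By (H2), $\wn\times_{S^nW}\wn$ has one irreducible component for each partition
of $n$, and all have dimension $2n$. Under composition they span an algebra whose
unit is the diagonal. By the identities just proved, the
$\kappa_\lambda^{-1}\qq_\lambda\ann_\lambda$ are nonzero orthogonal idempotents
of this algebra. Their number is its dimension, so their sum is the unit.

For a general family, these dimension counts show that (T2) applies. The
identities can therefore be checked on a fibre $W_x$, locally on $S^nW_x$, where
they are restrictions of the identities for $\C^2$.
\end{proof}

\section{Characteristic classes of marked families}

This section does not involve Hilbert schemes. We fix a finite ordered set $I$.
The letters $P$ and $Q$ denote partitions of the set $I$, and $b$ denotes a block.

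\subsection{Marked families and linear models}

A \emph{marked family} is a family $W\to B$ with continuous sections
$(s_i)_{i\in I}$, which may meet. The \emph{type} of $x\in B$ is the partition of
$I$ defined by the relation $s_i(x)=s_j(x)$. A \emph{morphism} from $W'\to B'$ to
$W\to B$ consists of a continuous map $\psi\colon B'\to B$ and an open embedding
$W'\to\psi^*W$ over $B'$ which is holomorphic on the fibres and respects the
sections. Morphisms preserve types.

\begin{definition}
Let $\DD$ be a set of partitions of $I$ which is stable under merging blocks. For
a marked family, let $D\subset B$ be the closed set of points with type in $\DD$.
A \emph{characteristic class of degree $r$ with support in $\DD$} assigns to each
marked family a class $\theta\in H^r_D(B)$, compatibly with pull-back by
morphisms.
\end{definition}

Here are the basic examples. For a block $b$ put $s_b=s_{\min b}$,
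$E_b=s_b^*T^{\rel}W$ and $c_k(b)=c_k(E_b)$. Let $R_P$ be the polynomial ring over
$\Q$ in the symbols $c_1(b),c_2(b)$ for $b\in P$. The \emph{diagonal class}
\[
\delta_P=\prod_{b\in P}\ \prod_{i\in b,\ i\neq\min b}s_i^*[s_b(B)]
\]
has support in the set of points whose type is equal to or coarser than $P$. So
$\delta_Pf$ is a characteristic class with support in $\DD$ whenever $P\in\DD$
and $f\in R_P$ is homogeneous.

Let $G$ be the Grassmannian of planes in $\C^N$. We always take $N$ so large that
$H^*(G^P)=R_P$ in degrees at most $r$. Let $\mathcal E_b$ be the tautological
bundle of the factor $b$ of $G^P$, and let $L_P$ be the total space of
$\bigoplus_{b\in P}\mathcal E_b^{\oplus(|b|-1)}$. The \emph{linear model} of type
$P$ is the family $\coprod_{b\in P}\mathcal E_b$ over $L_P$, marked as follows:
$s_b$ is the zero section of $\mathcal E_b$, and the other $s_i$ with $i\in b$
are its $|b|-1$ tautological sections.

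All types which occur on $L_P$ refine $P$, and the locus of type $P$ is the zero
section $G^P$. Hence $\delta_Q=0$ on $L_P$ unless $Q$ refines $P$. The class
$\delta_P$ is the Thom class of $L_P$, and its restriction to $G^P$ is
$\prod_bc_2(b)^{|b|-1}$. Since $R_P$ is a domain, we obtain:

\begin{lemma}\label{euler}
If $f\in R_P$ and $\delta_Pf$ has degree $r$, then $f$ is determined by the class
$\delta_Pf\in H^r(L_P)$.\qed
\end{lemma}

Every family is linear near a section.

\begin{lemma}\label{lin}
Let $s$ be a section of a family $W$ over a compact base $B$. Some neighbourhood
of $s(B)$ has an open embedding over $B$ into $s^*T^{\rel}W$ which is holomorphic
on the fibres and sends $s$ to the zero section.
\end{lemma}

\begin{proof}
Locally on $B$, charts give such embeddings whose fibrewise derivative along $s$
is the identity. Average them with a partition of unity on $B$. The resulting map
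is still holomorphic on the fibres and has the same derivative along $s$. By the
inverse function theorem with parameters, it is a local homeomorphism near
$s(B)$. It is injective on the compact set $s(B)$, hence on a neighbourhood of it.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{key}
For every characteristic class $\theta$ with support in $\DD$, there are
homogeneous polynomials $f_P\in R_P$ such that, for all marked families,
\[
\theta=\sum_{P\in\DD}\delta_Pf_P\quad\text{in }H^r_D(B).
\]
\end{theorem}

\begin{proof}
List the elements $P_1,\dots,P_m$ of $\DD$ by decreasing number of blocks. Say
that a marked family has \emph{level $j$} if none of the types
$P_{j+1},\dots,P_m$ occurs. Every family has level $m$. On families of level $0$
the set $D$ is empty, so $\theta$ vanishes. By induction it suffices to prove the
following claim, where $P=P_j$:
\begin{quote}
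\emph{If $\theta$ vanishes on all families of level $j-1$, there is $f\in R_P$
such that $\theta=\delta_Pf$ on all families of level $j$.}
\end{quote}
Let $W\to B$ have level $j$. A class in $H^r_D(B)$ is determined by its values on
relative singular cycles, hence by its pull-backs to finite polyhedra. We may
therefore assume that $B$ is a finite polyhedron. No type strictly coarser than
$P$ occurs, so the locus $Y\subset B$ of type $P$ is closed.

\smallskip
\emph{Step 1: linearization near $Y$.}
Choose a compact polyhedral neighbourhood $A$ of $Y$ over which the sections
$s_b$, $b\in P$, are disjoint. By Lemma~\ref{lin} they have disjoint open
neighbourhoods $U_b\subset W|_A$ which embed in the bundles $E_b$. Shrink $A$ so
that $s_i(A)\subset U_b$ for all $i\in b$. Then $U=\coprod_bU_b$ is a marked
family over $A$. Classifying maps for the $E_b$, together with the vectors
$s_i\in E_b$, define a map $\psi\colon A\to L_P$ and a morphism over $\psi$ from
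$U$ to the linear model. In particular $\psi^{-1}(G^P)=Y$.

\smallskip
\emph{Step 2: attaching the linear model.}
Form the double mapping cylinder
\[
B'=B\cup\bigl(A\times[0,1]\bigr)\cup L_P,\qquad (x,0)\sim x,\quad(x,1)\sim\psi(x).
\]
It is an ENR, being obtained from a manifold by attaching finitely many cells.
Let $t$ be the cylinder coordinate, with $t=0$ on $B$ and $t=1$ on $L_P$. Define
$W'\to B'$ by pulling back $W$ where $t<1/3$, the family $U$ where
$1/3\le t\le2/3$, and the linear model where $t>2/3$. Over $\{t<2/3\}$ this is an
open subset of the pull-back of $W$, and over $\{t>1/3\}$ it is an open subset of
the pull-back of the linear model. These two descriptions glue to make $W'$ a
marked family. It has level $j$, and its locus of type $P$ is the closed set
$Y'=(Y\times[0,1])\cup G^P$.

\smallskip
\emph{Step 3: the Thom isomorphism.}
Over $B'\setminus Y'$ the family has level $j-1$, so $\theta$ vanishes there. Let
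$D'\subset B'$ be the locus with type in $\DD$. By the exact sequence
\[
H^r_{Y'}(B')\longrightarrow H^r_{D'}(B')\longrightarrow
H^r_{D'\setminus Y'}(B'\setminus Y'),
\]
the class $\theta$ of $W'$ comes from $H^r_{Y'}(B')$. The mapping cylinder
$C=(A\times[0,1])\cup L_P$ is a neighbourhood of $Y'$. Since $\psi^{-1}(G^P)=Y$,
the pair $(C,C\setminus Y')$ deformation retracts onto $(L_P,L_P\setminus G^P)$.
By excision, restriction is thus an isomorphism
\[
H^*_{Y'}(B')\xrightarrow{\ \sim\ }H^*_{G^P}(L_P)=\delta_P\cdot H^*(G^P).
\]
The classes $\delta_Pf$ are already defined in $H^*_{Y'}(B')$, so
$\theta=\delta_Pf$ on $B'$ for some homogeneous $f\in R_P$.

Restricting to $B$ gives $\theta=\delta_Pf$ for $W$. Restricting to $L_P$ and
applying Lemma~\ref{euler} shows that $f$ is determined by the value of $\theta$
on the linear model. This is compatible with the inclusions of Grassmannians as
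$N$ grows. Hence $f$ does not depend on $W$, and the claim follows.
\end{proof}

\section{The cohomology ring of $\xn$}

\subsection{The product formula}

Let $\lambda,\mu,\nu$ be partitions of $n$, and let $I$ be the disjoint union of
their index sets, in this order. Thus $X^I=X^\lambda\times X^\mu\times X^\nu$,
where $X^\lambda=X^{\ell(\lambda)}$. Call a nonempty subset $b\subset I$
\emph{balanced} if the parts of $\lambda$, of $\mu$ and of $\nu$ indexed by $b$
have the same sum $n_b$. They then form a triple of partitions of $n_b$, and we
use the subscript $b$ for objects attached to this triple. A partition of $I$ is
\emph{balanced} if all its blocks are.

Given polynomials $F_{\lambda\mu\nu}(c_1,c_2)$ for all triples and all $n$, put
\begin{equation}\label{tau}
\tau_{\lambda\mu\nu}=\sum_{P\ \mathrm{balanced}}\delta_P
\prod_{b\in P}F_b\bigl(c_1(b),c_2(b)\bigr).
\end{equation}
This expression makes sense for marked families. It also defines a class
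$\tau_{\lambda\mu\nu}(X)$ on $X^I$: we read $\delta_P$ as the class of the
diagonal $X^P\subset X^I$, and $c_k(b)$ as the class $c_k(X)$ on the factor
$\min b$. The precise form of Theorem~\ref{A} is the following.

\begin{theorem}\label{ring}
There are polynomials $F_{\lambda\mu\nu}\in\Q[c_1,c_2]$, homogeneous of degree
$n+2-|I|$ when $c_k$ has degree $k$, such that for every compact almost-complex
fourfold $X$:
\begin{enumerate}
\item[(i)] The correspondences $z_\lambda$ induce $\Aut\lambda$-invariant maps
$\qq_\lambda\colon H^*(X^\lambda)\to H^{*+2(n-\ell(\lambda))}(\xn)$, whose sum is
an isomorphism
\[
\bigoplus_\lambda H^*(X^\lambda)^{\Aut\lambda}\simeq H^*(\xn).
\]
\item[(ii)] For all $\alpha\in H^*(X^\lambda)$ and $\beta\in H^*(X^\mu)$,
\begin{equation}\label{prod}
\qq_\lambda(\alpha)\,\qq_\mu(\beta)=\sum_\nu\kappa_\nu^{-1}\,
\qq_\nu\Bigl(\int_{X^I/X^\nu}\tau_{\lambda\mu\nu}(X)\,\alpha\,\beta\Bigr).
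\end{equation}
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{A}. Indeed $H^*(X^k)=H^*(X)^{\otimes k}$, each
$\delta_P$ is a product of copies of the diagonal class of $X\times X$, the
diagonal class is the tensor dual to the pairing $\int_X\alpha\beta$, and its
image under the cup product is the Euler class $c_2(X)$.

We first construct the polynomials. In a marked family, the sections indexed by
the parts of $\lambda$ form a section $s_\lambda$ of $W^\lambda$. The class
$s_\lambda^*z_\lambda$ on $\wn$ has support in the set of subschemes with cycle
$\sum\lambda_is_i$, which is proper over $B$. Put
\[
\theta_{\lambda\mu\nu}=\int_{\wn/B}
s_\lambda^*z_\lambda\cdot s_\mu^*z_\mu\cdot s_\nu^*z_\nu .
\]
The three cycles agree exactly at the points of balanced type. By (T1) and (T2),
$\theta_{\lambda\mu\nu}$ is therefore a characteristic class of degree $2(n+|I|)$
with support in the set of balanced partitions. Write it as $\sum\delta_Pf_P$ by
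Theorem~\ref{key}, and define $F_{\lambda\mu\nu}=f_{\{I\}}$. Since
$\delta_{\{I\}}$ has degree $4(|I|-1)$, this polynomial has the stated degree.

\begin{lemma}\label{mult}
The characteristic classes $\theta_{\lambda\mu\nu}$ and $\tau_{\lambda\mu\nu}$,
with support in the set of balanced partitions, are equal.
\end{lemma}

\begin{proof}
We use induction on $n$, and must show that $f_P=\prod_{b\in P}F_b$ for all
balanced $P$. Suppose not, and let $P$ be a counterexample with as many blocks as
possible. By the definition of $F_{\lambda\mu\nu}$, it has at least two blocks.
For the linear model of type $P$, the integrand defining $\theta_{\lambda\mu\nu}$
has support in the component $\prod_b\mathcal E_b^{[n_b]}$ of the relative
Hilbert scheme. There it is the product of the integrands of the blocks. So on
$L_P$,
\[
\theta_{\lambda\mu\nu}=\prod_{b\in P}\theta_b=\prod_{b\in P}\tau_b
=\tau_{\lambda\mu\nu},
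\]
by Fubini, the induction hypothesis, and the vanishing of $\delta_Q$ when $Q$
does not refine $P$. By the choice of $P$, the difference of the two extreme terms
on $L_P$ is $\delta_P(f_P-\prod_bF_b)$. This contradicts Lemma~\ref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
Let $W\subset B\times X$ be Voisin's family over $B=S^nX$.

(i) The preimages of $\sigma(B)$ under $\pi$ and $\iota_\lambda$ are $\xn$ and a
copy of $X^\lambda$. Let $U$ run through the open neighbourhoods of $\sigma(B)$.
Since $\pi$ and $\iota_\lambda$ are proper, the preimages of $U$ form bases of
neighbourhoods of these two compact manifolds. Hence
\[
\varinjlim H^*(\pi^{-1}U)=H^*(\xn),\qquad
\varinjlim H^*(\iota_\lambda^{-1}U)=H^*(X^\lambda).
\]
The maps $\qq_\lambda$ and $\ann_\lambda$ and the identities of
Proposition~\ref{dec} pass to the limit, which proves (i).

(ii) The projection $W^\lambda\to X^\lambda$ is a retraction onto the above copy
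of $X^\lambda$. So $\qq_\lambda(\alpha)$ can be computed by pulling $\alpha$ back
to $W^\lambda$, applying $\qq_\lambda$ with $U=S^nW$, and restricting to $\xn$.
It is thus enough to prove \eqref{prod} in $H^*(\wn)$. By Proposition~\ref{dec},
it suffices to show that $\ann_\nu\bigl(\qq_\lambda(\alpha)\qq_\mu(\beta)\bigr)$
is the pull-back to $W^\nu$ of the integral in \eqref{prod}.

The pull-back of $W$ to $W^I$ has a tautological marking. By (T1) and
Lemma~\ref{mult},
\[
\ann_\nu\bigl(\qq_\lambda(\alpha)\,\qq_\mu(\beta)\bigr)
=\int_{W^I/W^\nu}\theta_{\lambda\mu\nu}\,\alpha\,\beta
=\int_{W^I/W^\nu}\tau_{\lambda\mu\nu}\,\alpha\,\beta .
\]
The map $W\to X$ is an oriented open embedding on each fibre, and $T^{\rel}W$ is
isomorphic to the pull-back of $TX$. Therefore $\tau_{\lambda\mu\nu}$ is the
pull-back of $\tau_{\lambda\mu\nu}(X)$, viewed as a class with support in the
union $D\subset X^I$ of the balanced diagonals. At a point of $D$, every
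coordinate equals one of the coordinates in $X^\nu$. So the open subset $W^I$ of
$X^\lambda\times X^\mu\times W^\nu$ contains the whole preimage of $D$. By (T1)
we may integrate over $X^\lambda\times X^\mu$ instead, and base change along
$W^\nu\to X^\nu$ finishes the proof.
\end{proof}

\begin{remark}
The formula is effective. Apply Lemma~\ref{mult} to the tautological bundle over
$G$, with all sections equal to zero. This gives, in $\Q[c_1,c_2]$,
\[
\int_{(\C^2)^{[n]}}\qq_\lambda([0])\,\qq_\mu([0])\,\qq_\nu([0])
=\sum_{P\ \mathrm{balanced}}\ \prod_{b\in P}c_2^{|b|-1}F_b(c_1,c_2),
\]
where $[0]$ is the class of the origin and the left-hand side is taken in
$\mathrm{GL}_2$-equivariant cohomology. These equations determine the
$F_{\lambda\mu\nu}$ recursively.
\end{remark}

\subsection{Comparison with the Chen--Ruan ring}

In this subsection the coefficients are complex. The Chen--Ruan ring of $S^nX$
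is the $\sn$-invariant part of $\bigoplus_{g\in\sn}H^*((X^n)^g)$, with the
following product \cite{CR,FG,Ur}. To multiply $\alpha_g$ and $\beta_h$, restrict
both to $(X^n)^{g,h}$, multiply by the Euler class of the obstruction bundle, and
push forward to $(X^n)^{gh}$. The space $(X^n)^{g,h}$ has one factor $X$ for each
orbit $o$ of $\langle g,h\rangle$ on $\{1,\dots,n\}$. This factor contributes
$TX\otimes H^1(C_o,\mathcal O)$ to the obstruction bundle, where $C_o$ is the
cover of $\mathbb P^1$ with fibre $o$ and monodromies $g$, $h$, $(gh)^{-1}$. It
thus contributes $c_2(X)^\gamma$ to the Euler class, $\gamma$ being the genus of
$C_o$. By the Riemann--Hurwitz formula, $2\gamma$ equals $|o|+2$ minus the total
number of cycles of $g$, $h$ and $gh$ in $o$.

A \emph{labelled permutation} of type $\lambda$ is a permutation $g$ with a
length-preserving bijection between its cycles and the indexed parts of
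$\lambda$. The labelling identifies $(X^n)^g$ with $X^\lambda$. There are
$n!/\prod\lambda_i$ labelled permutations of type $\lambda$, and $\sn$ permutes
them transitively. For $\alpha\in H^*(X^\lambda)$ put
\[
\mathfrak p_\lambda(\alpha)=u_\lambda\sum_{g\ \mathrm{labelled}}\alpha_g,\qquad
u_\lambda=(\sqrt{-1}\,)^{\,n-\ell(\lambda)}\prod_i\lambda_i .
\]
These maps identify $\bigoplus_\lambda H^*(X^\lambda)^{\Aut\lambda}$ with
$H^*_{\CR}(S^nX)$. We use the following result.

\begin{theorem}[\cite{LS}, \cite{FG}, \cite{Ur}]\label{K3}
For a projective $K3$ surface, the map
$\qq_\lambda(\alpha)\mapsto\mathfrak p_\lambda(\alpha)$ is a ring isomorphism.
\end{theorem}

In detail, the isomorphism of \cite[Theorem~3.2]{LS} matches
$\qq_\lambda(\alpha)$ with $\prod\lambda_i\cdot\sum\alpha_g$. The product used
there differs from the one above by the sign $(-1)^{(|g|+|h|-|gh|)/2}$, where
$|g|$ is $n$ minus the number of cycles of $g$. The powers of $\sqrt{-1}$ absorb
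this sign.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $N_{\lambda\mu\nu}$ be the number of triples $(g,h,k)$ of labelled
permutations of types $\lambda,\mu,\nu$ such that $gh=k$ and $\langle g,h\rangle$
is transitive. Put
\[
F'_{\lambda\mu\nu}=u_\lambda u_\mu u_\nu\,\frac{N_{\lambda\mu\nu}}{n!}\,
c_2^{(n+2-|I|)/2},
\]
which is read as $0$ if $N_{\lambda\mu\nu}=0$. Define $\tau'$ from $F'$ by
\eqref{tau}. We claim that, for every $X$, the $\mathfrak p_\lambda$ satisfy
\eqref{prod} with $\tau'$ in place of $\tau$.

An invariant element $y$ has the same component $y_k\in H^*(X^\nu)$ at all
labelled $k$ of type $\nu$. Averaging over $k$, and using
$u_\nu^2=m_\nu\prod\nu_i$, we get
\[
y=\sum_\nu\kappa_\nu^{-1}\,\mathfrak p_\nu\Bigl(\frac{u_\nu}{n!}\sum_ky_k\Bigr).
\]
Take $y=\mathfrak p_\lambda(\alpha)\mathfrak p_\mu(\beta)$. A labelled triple with
$gh=k$ defines a balanced partition $P$ of $I$, by grouping the cycles which lie
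in the same orbit of $\langle g,h\rangle$. Its contribution to $\sum_ky_k$ is
\[
u_\lambda u_\mu\int_{X^I/X^\nu}\delta_P
\prod_{b\in P}c_2(b)^{(n_b+2-|b|)/2}\;\alpha\,\beta .
\]
A given $P$ arises from $n!\prod_b(N_b/n_b!)$ triples, and $u_\lambda u_\mu u_\nu$
is multiplicative over the blocks. The claim follows.

Now let $K$ be a projective $K3$ surface. The classes $\tau_{\lambda\mu\nu}(K)$
and $\tau'_{\lambda\mu\nu}(K)$ are $\Aut\nu$-invariant, so Theorem~\ref{K3} and
Poincar\'e duality show that they are equal. Push-forward by the small diagonal
$K\to K^I$ is injective. By induction on $n$ in \eqref{tau}, the polynomials
$F_{\lambda\mu\nu}$ and $F'_{\lambda\mu\nu}$ therefore take the same value in
$H^*(K)$. As $c_1(K)=0$ and $c_2(K)\ne0$, they agree modulo the ideal
$(c_1,c_2^2)$. Hence $\tau(X)=\tau'(X)$ for every $X$ with $c_1(X)=0$ in
$H^2(X,\Q)$, and $\qq_\lambda(\alpha)\mapsto\mathfrak p_\lambda(\alpha)$ is a ring
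isomorphism for $X$.
\end{proof}

\section{The Chern numbers of $\xn$}

Two closed stably almost-complex manifolds are complex cobordant if and only if
they have the same Chern numbers \cite{Mi,No}. Theorem~\ref{C} is therefore a
consequence of the following statement.

\begin{theorem}
Let $\Phi$ be a polynomial in Chern classes, of cohomological degree $4n$. There
is a polynomial $\widetilde\Phi$ in two variables such that, for every compact
almost-complex fourfold $X$,
\[
\int_{\xn}\Phi(\xn)=\widetilde\Phi\Bigl(\int_Xc_1(X)^2,\int_Xc_2(X)\Bigr).
\]
\end{theorem}

\begin{proof}
Let $\lambda=(1,\dots,1)$ and $I=\{1,\dots,n\}$. The formula
\[
\theta=\int_{\wn/B}s_\lambda^*z_\lambda\cdot\Phi(T^{\rel}\wn)
\]
defines a characteristic class of marked families, $\DD$ being the set of all
partitions. By Theorem~\ref{key} it equals $\sum_P\delta_Pf_P$. For Voisin's
family, pulled back to $W^n$ with its tautological marking, we have
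$\theta=\ann_\lambda\bigl(\Phi(T^{\rel}\wn)\bigr)$. Restricting to $X^n$ gives
\[
\ann_\lambda\bigl(\Phi(\xn)\bigr)=\sum_P\delta_Pf_P\quad\text{in }H^{4n}(X^n).
\]

Only $\lambda=(1,\dots,1)$ contributes to degree $4n$ in Theorem~\ref{ring}(i).
So $\ann_\lambda$ is an isomorphism from $H^{4n}(\xn)$ onto
$H^{4n}(X^n)^{\sn}=H^{4n}(S^nX)$. The map $\ann_\lambda$ is linear over the
cohomology of the base $B=S^nX$. Moreover $\ann_\lambda(1)=1$, because
$Z_\lambda$ is a graph over the locus of distinct points. The inverse of our
isomorphism is therefore the pull-back by $\xn\to S^nX$. This map has degree one,
whereas $X^n\to S^nX$ has degree $n!$. Hence
\[
\int_{\xn}\Phi(\xn)=\frac1{n!}\int_{X^n}\sum_P\delta_Pf_P
=\frac1{n!}\sum_P\int_{X^P}f_P .
\]
The integral over $X^P$ of a monomial of $R_P$ is either zero or a product of
factors $\int_Xc_1(X)^2$ and $\int_Xc_2(X)$. Since the $f_P$ do not depend on $X$,
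the theorem follows.
\end{proof}

\end{document}
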